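\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}

\title{Triangle-factors in pseudorandom graphs via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenadov proved that a $d$-regular graph on $n \in 3\mathbb{N}$ vertices has a triangle-factor whenever its second eigenvalue is below $\eps d^2/(n \log n)$, for a small constant $\eps > 0$. Morris later removed the logarithm with a much longer argument, confirming a conjecture of Krivelevich, Sudakov and Szab\'o. We give a short proof of both statements, in the general setting of bijumbled graphs. It uses only greedy choices, one union bound and Hall's theorem.
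\end{abstract}

\section{Introduction}

A \emph{triangle-factor} of a graph $G$ is a family of vertex-disjoint triangles which covers $V(G)$. By a theorem of Corr\'adi and Hajnal \cite{CH}, a graph on $n \in 3\mathbb{N}$ vertices has one if its minimum degree is at least $2n/3$. This bound cannot be lowered, so in sparser graphs some assumption on the distribution of the edges is needed.

A standard assumption of this kind is spectral. For a $d$-regular graph $G$ with adjacency eigenvalues $d = \lambda_1 \ge \ldots \ge \lambda_n$, put $\lambda(G) = \max\{|\lambda_2|, |\lambda_n|\}$. More generally, for $0 < p \le 1$ and $\beta > 0$, a graph $G$ is called \emph{$(p,\beta)$-bijumbled} if
\begin{equation} \label{eq:jumbled}
	\bigl| e(X,Y) - p|X||Y| \bigr| \le \beta \sqrt{|X||Y|} \qquad \text{for all } X, Y \subseteq V(G),
\end{equation}
where $e(X,Y)$ counts the pairs $(x,y) \in X \times Y$ with $xy \in E(G)$. According to the expander mixing lemma (see \cite{KS}), a $d$-regular graph on $n$ vertices satisfies \eqref{eq:jumbled} with $p = d/n$ and any $\beta \ge \lambda(G)$.

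Krivelevich, Sudakov and Szab\'o \cite{KSS} obtained a triangle-factor when $\lambda(G) = o(d^3/(n^2 \log n))$, and conjectured that $\lambda(G) \le \eps d^2/n$ is enough. Their extension of a construction of Alon \cite{Alon} gives triangle-free graphs with $\lambda(G) = \Theta(d^2/n)$, so one cannot ask for more. Allen, B\"ottcher, H\`an, Kohayakawa and Person \cite{ABHKP} reached $\lambda(G) \le \eps d^{5/2}/n^{3/2}$, and Nenadov \cite{Nenadov} then came within a factor of $\log n$ of the conjecture. His proof builds on an idea of Krivelevich \cite{Krivelevich}. It arranges chains of copies of $K_4^-$ into $\Theta(\log n)$ levels, and uses Haxell's hypergraph matching theorem \cite{Haxell} to show that each level absorbs what is left of the preceding one. The conjecture was settled by Morris \cite{Morris}, who also treated larger cliques. He reduces the number of levels to a constant, at the price of a long argument which involves fractional matchings, linear programming duality and a further absorbing structure.

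We give a proof which is simpler than either of these and loses no logarithm.

\begin{theorem} \label{thm:main}
	Every $d$-regular graph $G$ on $n \in 3\mathbb{N}$ vertices with $d \ge 1$ and $\lambda(G) \le 10^{-6} d^2/n$ has a triangle-factor.
\end{theorem}

As in \cite{Morris,Nenadov}, the eigenvalues enter only through \eqref{eq:jumbled}. Theorem \ref{thm:main} is the case $p = d/n$, $\beta = 10^{-6}d^2/n$ of the next statement.

\begin{theorem} \label{thm:bijumbled}
	Let $G$ be a $(p,\beta)$-bijumbled graph on $n \in 3\mathbb{N}$ vertices. If $\beta \le 10^{-6} np^2$ and $G$ has minimum degree at least $2\beta/p$, then $G$ has a triangle-factor.
\end{theorem}

Theorem 1.2 of \cite{Nenadov} assumes $\beta = \eps np^2/\log n$ and minimum degree at least $np/2$, so it follows with $\eps = 10^{-6}$. More generally, minimum degree $\alpha np$ suffices as soon as $\beta \le \min\{10^{-6}, \alpha/2\}\, np^2$, which is the triangle case of the main theorem of \cite{Morris}.

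Our absorber is a single random matching together with a set of vertices. It plays the part of a \emph{template} in the sense of Montgomery \cite{Montgomery}, that is, a bipartite graph which has a perfect matching for many choices of one of its vertex classes. The closest use of this idea is by Han, Kohayakawa, Morris and Person \cite{HKMP}, who fix a template in advance, embed a gadget for each of its edges, and need $\lambda(G) \le \eps d^3/n^2$. What appears to be new here is that nothing has to be embedded: after a few deletions, the triangles sitting on a random matching already form a template.

\section{Preliminaries} \label{sec:prelim}

From now on $G$ is a graph as in Theorem \ref{thm:bijumbled}, and `disjoint' means `vertex-disjoint'. We work with the two parameters
$$
	m = \beta/p \qquad \text{and} \qquad k = \lceil n/100 \rceil.
$$
Thus the minimum degree of $G$ is at least $2m$. Taking $X = Y = \{v\}$ in \eqref{eq:jumbled} gives $p \le \beta$, hence $1 \le m \le 10^{-6}pn$ and $n \ge 10^6$. In particular,
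\begin{equation} \label{eq:parameters}
	99k \le n \le 100k \qquad \text{and} \qquad m \le 10^{-4} pk.
\end{equation}

Given a non-empty set $W \subseteq V(G)$, call a vertex of $G$ \emph{$W$-poor} if it has fewer than $p|W|/2$ neighbours in $W$. The following consequences of \eqref{eq:jumbled} are standard (compare \cite[Section 2]{Nenadov}).

\begin{lemma} \label{lemma:basic}
	The following hold for every non-empty $W \subseteq V(G)$.
	\begin{enumerate}[(i)]
		\item If $|W| > m$ then $G[W]$ contains an edge.
		\item At most $4m^2/|W|$ vertices are $W$-poor.
		\item If $|W| \ge n/2$ then fewer than $m/3$ vertices have fewer than $3m$ neighbours in $W$.
		\item If $|W| \ge k$ then at least $k/2$ vertices of $W$ are not $W$-poor, and $G[W]$ contains a triangle.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For (i), note that $e(W,W) \ge p|W|(|W| - m) > 0$. If $P$ is the set of $W$-poor vertices, then $e(P,W) \le p|P||W|/2$. So \eqref{eq:jumbled} gives $p|P||W|/2 \le \beta\sqrt{|P||W|}$, which rearranges to (ii). In (iii) the vertices in question are $W$-poor, as $3m \le pn/4$, and so there are at most $8m^2/n < m/3$ of them. In (iv), at most $4m^2/k \le k/2$ vertices are $W$-poor. Any other vertex of $W$ has at least $pk/2 > m$ neighbours in $W$, and by (i) two of these are adjacent.
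\end{proof}

We also need to cover a prescribed set by triangles. This can be done greedily, provided that we always deal with the most endangered vertex first. A similar priority rule appears in the proof of the blow-up lemma \cite{blowup}.

\begin{lemma} \label{lemma:cover}
	Let $B \subseteq U \subseteq V(G)$ with $|U| \ge n/2 + 3|B|$. If every vertex of $B$ has at least $2m$ neighbours in $U$, then $B$ can be covered by at most $|B|$ disjoint triangles of $G[U]$.
\end{lemma}
\begin{proof}
	Start with $U_1 = U$. In step $i$, unless $B \cap U_i$ is empty, let $v_i$ be a vertex of $B \cap U_i$ with the fewest neighbours in $U_i$. Choose a triangle of $G[U_i]$ through $v_i$ and delete its vertices from $U_i$ to get $U_{i+1}$. There are at most $|B|$ steps, so $|U_i| \ge n/2$ throughout.

	Suppose that in step $i$ there is no such triangle. Then $v_i$ has at most $m$ neighbours in $U_i$, by Lemma \ref{lemma:basic}(i). It started with at least $2m$ and lost at most three per step, so $i - 1 \ge m/3$. Now take any integer $j$ with $i - m/3 \le j \le i$. The vertex $v_i$ lies in $B \cap U_j$ and has at most $m + 3(i-j) \le 2m$ neighbours in $U_j$. By the choice of $v_j$, it too has at most $2m$ neighbours in $U_j$, and hence in $U_i$. The vertices $v_j$ are distinct and there are more than $m/3$ of them, contrary to Lemma \ref{lemma:basic}(iii) for $W = U_i$.
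\end{proof}

\section{The main building block: a random matching}

For a matching $M$ in $G$, let $H_M$ be the bipartite graph with classes $M$ and $V(G) \setminus V(M)$ in which $xy \in M$ is adjacent to $v$ if $xyv$ is a triangle of $G$. A matching in $H_M$ thus corresponds to a family of disjoint triangles in $G$. A bipartite graph is \emph{$k$-joined} if it has an edge between any $k$ vertices of one class and any $k$ vertices of the other.

\begin{lemma} \label{lemma:matching}
	For every $A \subseteq V(G)$ with $|A| \ge 21k$ there is a matching $M$ of $10k$ edges in $G[A]$ such that $H_M$ is $k$-joined.
\end{lemma}
\begin{proof}
	We pick the edges $e_1, \ldots, e_{10k}$ one at a time. To pick $e_i$, let $W$ be the set of vertices of $A$ not covered by the earlier edges, so that $|W| \ge k$. Choose $x$ uniformly at random among the vertices of $W$ which are not $W$-poor, then choose $y$ uniformly at random from $N_G(x) \cap W$, and put $e_i = xy$. There are at least $k/2$ options for $x$, by Lemma \ref{lemma:basic}(iv), and at least $pk/2$ options for $y$.

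	Fix a set $S \subseteq V(G)$ of size $k$, and say that an edge \emph{misses} $S$ if its endpoints have no common neighbour in $S$. Condition on any outcome of $e_1, \ldots, e_{i-1}$. By Lemma \ref{lemma:basic}(ii), at most $4m^2/k$ vertices are $S$-poor. If $x$ is not one of them, then $S' = N_G(x) \cap S$ has size at least $pk/2$, and $xy$ can miss $S$ only if $y$ is one of the at most $8m^2/(pk)$ vertices which are $S'$-poor. Therefore, by \eqref{eq:parameters}, $e_i$ misses $S$ with conditional probability at most
	$$
		\frac{4m^2/k}{k/2} + \frac{8m^2/(pk)}{pk/2} \le 24 \Bigl( \frac{m}{pk} \Bigr)^2 < 10^{-6}.
	$$
	It follows that, for any $k$ given indices $i$, all the corresponding edges miss $S$ with probability at most $10^{-6k}$. The probability that some set of $k$ vertices is missed by $k$ of the edges is then at most
	$$
		\binom{n}{k} \binom{10k}{k} 10^{-6k} \le \bigl( 100e \cdot 10e \cdot 10^{-6} \bigr)^k < 1.
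	$$
	If this event does not occur, then $H_M$ is $k$-joined.
\end{proof}

The next lemma turns any $k$-joined bipartite graph into a template. Its first half, the deletion of a maximal non-expanding set, is a well-known device which appears in almost this form in \cite[Section 3.7]{Montgomery}. The second half is a standard application of Hall's theorem.

\begin{lemma} \label{lemma:template}
	Let $H$ be a $k$-joined bipartite graph with classes $M$ and $Y$, let $X \subseteq Y$, and suppose that $|M|, |X| \ge 7k$. Then there is a set $D \subseteq V(H)$, with fewer than $k$ vertices in each class, such that $H$ has a perfect matching between $M \setminus D$ and $Z$ whenever
	$$
		X \setminus D \subseteq Z \subseteq Y \setminus D \qquad \text{and} \qquad |Z| = |M \setminus D|.
	$$
\end{lemma}
\begin{proof}
	For $S \subseteq V(H)$, let $\Gamma(S)$ be the set of vertices in $(M \cup X) \setminus S$ with a neighbour in $S$. Let $D$ be a largest set satisfying $|\Gamma(D)| \le |D| \le 3k$; note that the empty set satisfies this. If $D$ had $k$ vertices in one class, then fewer than $k$ vertices of the other class would have no neighbour in $D$, giving $|\Gamma(D)| > 7k - k - |D| \ge 3k$. So $D$ has fewer than $k$ vertices in each class. Consequently, for every $S \subseteq V(H) \setminus D$ with $1 \le |S| \le k$, the maximality of $D$ yields
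	$$
		|D| + |S| < |\Gamma(D \cup S)| \le |\Gamma(D)| + |\Gamma(S) \setminus D| \le |D| + |\Gamma(S) \setminus D|.
	$$

	Given $Z$, let $F$ be the subgraph of $H$ induced by $(M \setminus D) \cup Z$. As $V(F)$ avoids $D$ and contains $(M \cup X) \setminus D$, we have just shown that
	\begin{equation} \label{eq:expansion}
		|N_F(S)| \ge |S| \qquad \text{for all } S \subseteq V(F) \text{ with } |S| \le k.
	\end{equation}
	If $F$ has no perfect matching, then Hall's theorem gives a set $S \subseteq M \setminus D$ with $|N_F(S)| < |S|$. The set $T = Z \setminus N_F(S)$ sends no edge to $S$, so $|N_F(T)| \le |Z| - |S| < |T|$. By \eqref{eq:expansion}, both $S$ and $T$ have more than $k$ vertices. This is impossible, since $H$ is $k$-joined.
\end{proof}

\section{Proof of Theorem \ref{thm:bijumbled}}

We first reserve half of the vertices, so that every vertex keeps many neighbours outside the absorber, and find $M$ and $X$ in the other half. We then cover the few vertices which Lemma \ref{lemma:template} discards. All the remaining vertices are interchangeable as far as that lemma is concerned, so we may remove arbitrary triangles until the right number of them is left.

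\begin{proof}[Proof of Theorem \ref{thm:bijumbled}]
	Fix any set $W$ of $\lceil n/2 \rceil$ vertices. By Lemma \ref{lemma:basic}(iii), fewer than $m/3$ vertices have fewer than $3m$ neighbours in $W$. Cover them by disjoint triangles, using Lemma \ref{lemma:cover} with $U = V(G)$, and let $C$ be the vertex set of these triangles. Then $|C| < m \le k$, and
	\begin{equation} \label{eq:reserve}
		\text{every vertex outside $C$ has at least $2m$ neighbours in $W \setminus C$.}
	\end{equation}

	By \eqref{eq:parameters}, the set $A = V(G) \setminus (W \cup C)$ has more than $27k$ vertices. Take a matching $M$ in $G[A]$ from Lemma \ref{lemma:matching}, and any set $X \subseteq A \setminus V(M)$ of size $7k$. The graph $H = H_M - C$, with classes $M$ and $Y = V(G) \setminus (C \cup V(M))$, is $k$-joined. Let $D$ be given by Lemma \ref{lemma:template}, and put
	$$
		M' = M \setminus D, \qquad X' = X \setminus D, \qquad \ell = |M'| - |X'|.
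	$$
	Observe that $2k \le \ell \le 10k$.

	Let $U = V(G) \setminus (C \cup V(M') \cup X')$. Let $B \subseteq U$ consist of the vertices in $D \cap Y$ and the endpoints of the edges in $D \cap M$, so that $U \setminus B = Y \setminus (X \cup D)$. We have $|B| \le 3k$ and $|U| \ge n - 28k \ge n/2 + 9k$. Since $W \setminus C \subseteq U$, property \eqref{eq:reserve} allows us to apply Lemma \ref{lemma:cover} and cover $B$ by at most $3k$ disjoint triangles of $G[U]$.

	At least $n/2 > \ell$ vertices of $U$ are still uncovered. For as long as there are more than $\ell$ of them, use Lemma \ref{lemma:basic}(iv) to cover three of them by a new triangle. We end with a set $R \subseteq Y \setminus (X \cup D)$ of size $\ell - 2 \le |R| \le \ell$, and with disjoint triangles which cover precisely the vertices outside $V(M') \cup X' \cup R$. As $3$ divides $n$,
	$$
		|R| \equiv -2|M'| - |X'| \equiv \ell \pmod 3,
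	$$
	and so $|R| = \ell$. Hence $Z = X' \cup R$ satisfies $X \setminus D \subseteq Z \subseteq Y \setminus D$ and $|Z| = |M'|$. By Lemma \ref{lemma:template}, $H$ has a perfect matching between $M'$ and $Z$. The corresponding triangles partition $V(M') \cup Z$ and complete a triangle-factor of $G$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
	\item No logarithm is lost because Lemma \ref{lemma:matching} concerns only sets of linear size. There are merely $e^{O(k)}$ of these, so a small constant failure probability per edge beats the union bound. Smaller sets are left to the deterministic Lemma \ref{lemma:template}. The vertices which it discards are harmless, as Lemma \ref{lemma:cover} can cover a linear number of prescribed vertices.

	\item We used only the lower bound on $e(X,Y)$ in \eqref{eq:jumbled}, and made no attempt to optimise the constant $10^{-6}$.

	\item The same plan should give Morris's theorem \cite{Morris} on $K_r$-factors for $\beta \le \eps np^{r-1}$. One would replace the edges of $M$ by copies of $K_{r-1}$, each chosen one vertex at a time as in Lemma \ref{lemma:matching}. The $j$-th vertex then has $\Omega(p^{j-1}k)$ options, of which $O(m^2/(p^{j-1}k))$ are poor with respect to the current common neighbourhood in $S$, and this is an $O(\eps^2)$ fraction for every $j \le r-1$. We do not carry out the details here.
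\end{itemize}

\end{document}
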